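\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\la{\lambda}
\def\al{\alpha}

\begin{document}

\title{\sf A short proof of the invariance principle\\ for two-dimensional Poisson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
Ferrari, Fontes and Wu showed that the diffusively rescaled two-dimensional
\emph{Poisson tree}, seen as a compact set of paths, converges in distribution
to the \emph{Brownian web}. We give a short direct proof. The only estimate on
coalescence that it needs concerns two walks and follows from optional
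stopping. Applied on two consecutive time intervals, this estimate shows that
all the paths crossing a given segment soon merge with paths started on a fixed
grid. Compactness of the Brownian web then gives the theorem. The proof uses no
correlation inequality, three-path estimate, dual system or convergence
criterion for the web.

\paragraph{Keywords and phrases}
Poisson tree, Brownian web, coalescing random walks, invariance principle

\paragraph{2020 Mathematics Subject Classification} 60K35, 60F17

\section{Introduction and results}

\paragraph{The two-dimensional Poisson tree}
Fix $\la,r>0$ and let $S\subset\R^2$ be a Poisson process of intensity $\la$.
For $x=(x_1,x_2)\in\R^2$ we regard $x_1$ as space and $x_2$ as time. The
\emph{mother} $\al(x)$ of $x$ is the earliest point of $S$ in the half-strip
\[
[x_1-r,x_1+r]\times(x_2,\infty).
\]
Almost surely it is well defined for all $x$ simultaneously. Joining every
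$p\in S$ to $\al(p)$ by a straight edge produces the \emph{Poisson tree} of
Ferrari, Landim and Thorisson \cite{FLT}.

\paragraph{Brownian web}
We work in the space of Fontes, Isopi, Newman and Ravishankar \cite{FINR}. A
\emph{path} consists of a starting time $\sigma_\pi\in[-\infty,\infty]$ and a
continuous function $\pi:\R\to[-\infty,\infty]$, which is constant before
$\sigma_\pi$. The set $\Pi$ of paths is complete and separable under the metric
\begin{equation}\label{d}
d(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee
\sup_{t\in\R}\frac{|\tanh\pi(t)-\tanh\pi'(t)|}{1+|t|}.
\end{equation}
Thus $\pi_n\to\pi$ means that the starting times converge and that
$\tanh\pi_n\to\tanh\pi$ locally uniformly. Call a set of paths
\emph{equicontinuous} if the functions $\tanh\pi$ are equicontinuous at every
$t\in\R$. By the Arzel\`a--Ascoli theorem, this is equivalent to relative
compactness in $\Pi$. Let $\HH$ be the space of nonempty compact subsets of
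$\Pi$, with the Hausdorff metric $d_\HH$.

Enumerate $\Q^2$ as $y^1,y^2,\ldots$ \emph{Coalescing Brownian motions}
$(W^y)_{y\in\Q^2}$ are defined recursively. The path $W^{y^m}$ follows an
independent standard Brownian motion from the space-time point $y^m$ until it
meets one of $W^{y^1},\ldots,W^{y^{m-1}}$, and then follows the path it has
met. Here and below, two paths can meet only when both have started. The next
statement, contained in \cite[Theorem 2.1]{FINR}, defines the limit object. It
is all that we use about it.

\begin{thmA}
Almost surely, the closure $\W$ of $\{W^y:y\in\Q^2\}$ in $\Pi$ is compact. The
$\HH$-valued random variable $\W$ is the standard Brownian web.
\end{thmA}

\paragraph{Main result: invariance principle}
For $p\in S$, let $X^p\in\Pi$ be the polygonal path through
$p,\al(p),\al(\al(p)),\ldots$, with starting time $p_2$. Put
$X(\la,r)=\{X^p:p\in S\}$. Two families indexed by $\delta\in(0,1]$ are
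considered in \cite{FFW}. The first, $X_\delta$, is the image of
$X(\sqrt3/6,\sqrt3)$ under $(x_1,x_2)\mapsto(\delta x_1,\delta^2x_2)$. The
second is $Y_\delta=X(\delta^{-1},(3\delta/2)^{1/3})$.

\begin{lemma}\label{compact}
The closures of $X_\delta$ and $Y_\delta$ in $\Pi$ are almost surely compact,
and are $\HH$-valued random variables.
\end{lemma}

\begin{thm}[Ferrari, Fontes and Wu \cite{FFW}]\label{main}
As $\delta\to0$, the closures of $X_\delta$ and of $Y_\delta$ both converge in
distribution in $(\HH,d_\HH)$ to $\W$.
\end{thm}

\paragraph{Background}
The proof in \cite{FFW} verifies a convergence criterion of \cite{FINR}. One
hypothesis of that criterion is the convergence of finitely many paths. The
most demanding one, known as $(B_2)$, asks that the paths through a segment of
length $\epsilon$ leave three survivors after a fixed time with probability
$o(\epsilon)$. In \cite{FFW} it is derived from an FKG inequality on path
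space, a monotonicity property of conditioned walks, and a tail bound for the
coalescence time. Coupier, Saha, Sarkar and Tran \cite{CSST} later verified
$(B_2)$ for the Poisson tree without FKG, by bounding the expected first
collision time of three paths with a Lyapunov function. The recent invariance
principle of Chen, Li, Procaccia and Zong \cite{CLPZ} for localized disturbance
flows also goes through a three-path estimate and $(B_2)$. Two other criteria
avoid $(B_2)$. One uses dual paths and the wedge characterization of the web;
see Schertzer, Sun and Swart \cite[Theorem 6.6]{SSS}. The other, due to Newman,
Ravishankar and Sun \cite{NRS}, requires a sharp density bound for every
subsequential limit.

Our argument is closest to that of \cite{NRS}. We take from it the idea of
letting coalescence thin out the paths for a short time and then restarting by
the Markov property. Berestycki, Garban and Sen \cite{BGS} use such thinning in
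a coarser topology. In \cite{NRS} the restart serves to identify the law of a
limiting system started from a random set, and the resulting density bound is
fed into the criterion. The simplification here is to stay with the discrete
system and apply the two-walk estimate a second time. The survivors then merge
\emph{exactly} with walks from a grid whose mesh does not shrink with $\delta$
(Lemma~\ref{grid}). Once this is known, one can check directly that every limit
of tree paths belongs to $\W$, so no criterion is needed.

Several other ingredients are borrowed. The jump processes $\xi^x$, the
separation property (c) below, and the comparison with independent walks up to
distance $2r$ come from \cite{FFW}. Obtaining coalescence in the limit from a
martingale property of the gap is a standard device; see Norris and Turner
\cite{NT}. Lemma~\ref{two} is a textbook optional stopping argument; compare
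\cite[Chapter 17]{LPW}. Step~1 of Subsection~\ref{end} is a pathwise form of the
observation in \cite{FINR} that noncrossing and finite-dimensional convergence
imply tightness.

Subsection~\ref{findim} treats finitely many paths, Subsection~\ref{merge}
proves the merging property, and Subsection~\ref{end} combines the two. Apart
from Theorem~A, only classical facts on martingales, Poisson processes and weak
convergence are assumed.

\section{Proofs}

\paragraph{Coalescing random walks}
The map $(x_1,x_2)\mapsto(\delta x_1,\delta^2x_2)$ turns $X(\la,r)$ into a copy
of $X(\delta^{-3}\la,\delta r)$. Hence $X_\delta$ and $Y_\delta$ are both of
the form $X=X(\la,r)$ with
\begin{equation}\label{norm}
\la\int_{-r}^r z^2\,dz=\tfrac23\la r^3=1,
\end{equation}
where $r=\sqrt3\,\delta$ and $r=(3\delta/2)^{1/3}$, respectively. We assume
\eqref{norm} from now on. We must show that the closure of $X$ converges in
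distribution to $\W$ as $r\to0$.

For $x\in\R^2$ and $t\ge x_2$, let $\xi^x(t)$ be the space coordinate of the
last of the points $x,\al(x),\al(\al(x)),\ldots$ with time coordinate at most
$t$. For $t<x_2$ set $\xi^x(t)=x_1$. We call $\xi^x$ the \emph{walk} from $x$.
Let $\F_t$ be generated by the points of $S$ up to time $t$. We record four
elementary properties.

\begin{itemize}
\item[(a)] \emph{Order.} A point $(z,t)\in S$ sends the walks located in
$[z-r,z+r]$ to $z$ and leaves the others in place. This map is nondecreasing.
So if two walks have started by time $s$ and $\xi^x(s)\le\xi^{x'}(s)$, then
$\xi^x\le\xi^{x'}$ on $[s,\infty)$. In particular, walks that meet stay
together.

\item[(b)] \emph{Martingales.} For fixed $x$, the walk $\xi^x$ is a compound
Poisson process with jump measure $\la\,dz$ on $[-r,r]$, and an
$(\F_t)$-martingale. By \eqref{norm} and Donsker's theorem, it converges in
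distribution to standard Brownian motion from $x$ as $r\to0$. By (a), the gap
$|\xi^x-\xi^{x'}|$ is a nonnegative martingale from time $x_2\vee x_2'$ on. On
that time range, optional stopping gives, for $0<\eta<\epsilon$,
\begin{equation}\label{max}
\P(\text{the gap is at most $\eta$ at some time and at least $\epsilon$ later})
\le\eta/\epsilon.
\end{equation}

\item[(c)] \emph{Separation.} Say that $p\in S$ is \emph{active} at time $t$ if
$p_2\le t<\al(p)_2$. Two points active at time $t$ are more than $r$ apart in
space, since otherwise the earlier one would have found its mother by time $t$.
Hence the distinct values of $\xi^p(t)$, for $p\in S$ with $p_2\le t$, are more
than $r$ apart.

\item[(d)] \emph{Tree paths.} Put $\theta^y=X^{\al(y)}$. Since $S$ is locally
finite, each $p\in S$ is the mother of a rational point just below it. Thus
$X=\{\theta^y:y\in\Q^2\}$. Edges have horizontal extent at most $r$, so
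$|X^p-\xi^p|\le r$ and $|\theta^y-\xi^y|\le r$ at all times.
\end{itemize}

\begin{proof}[\bf Proof of Lemma~\ref{compact}]
Suppose that the edge from $p$ meets $[-L,L]^2$. Then $|p_1|\le L+r$, and either
$|p_2|\le L+1$ or $p$ is active at time $-L-1$. By (c), there are finitely many
such edges. So the paths of $X$ have uniformly bounded slopes inside each box.
As $\tanh L\to1$ when $L\to\infty$, it follows that $X$ is equicontinuous. Its
closure is therefore compact. It is measurable because it is the limit in $\HH$
of the finite sets $\{\theta^{y^1},\ldots,\theta^{y^m}\}$.
\end{proof}

\subsection{Finite-dimensional convergence}\label{findim}

\begin{lemma}\label{fd}
As $r\to0$, the family $(\theta^y)_{y\in\Q^2}$ converges in distribution to
$(W^y)_{y\in\Q^2}$ in the product space $\Pi^{\Q^2}$.
\end{lemma}

\begin{proof}[\bf Proof]
Write $\xi^j=\xi^{y^j}$ and $W^j=W^{y^j}$. The starting time of $\theta^y$
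exceeds $y_2$ by an exponential variable of mean $r^2/3$. By (d), it is
therefore enough to show that $(\xi^1,\ldots,\xi^m)$ converges in distribution
to $(W^1,\ldots,W^m)$ for each $m$. We use induction on $m$; the case $m=1$ is
in (b).

Let $\tau$ be the first time $t\ge y^m_2$ at which $\xi^m$ is within distance
$2r$ of some $\xi^j$, $j<m$, that has already started. Let $\omega$ be the walk
from $y^m$ driven by $S$ up to and including time $\tau$, and by an independent
copy of $S$ afterwards. Up to $\tau$, the window in which points move $\omega$
is disjoint from the windows of $\xi^1,\ldots,\xi^{m-1}$. After $\tau$, the
points come from a different Poisson process. Thus $\omega$ and
$(\xi^1,\ldots,\xi^{m-1})$ each keep their own jump rates and never jump
together. Bounded jump rates determine the law of a jump process, so $\omega$ is
a copy of $\xi^m$ independent of $(\xi^1,\ldots,\xi^{m-1})$.

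By (b), the laws of $(\xi^1,\ldots,\xi^m,\omega)$ are tight as $r\to0$, and
their limit points are carried by continuous paths. Take a convergent
subsequence. By the induction hypothesis and Skorohod's representation, we may
assume that almost surely
\[
(\xi^1,\ldots,\xi^{m-1},\xi^m,\omega)\longrightarrow(W^1,\ldots,W^{m-1},V,B)
\quad\text{locally uniformly},
\]
where $B$ is a Brownian motion from $y^m$ independent of $(W^j)_{j<m}$. It
remains to identify $V$.

Suppose that $B$ meets no $W^j$, $j<m$, during $[y^m_2,t]$. Then for small $r$
the walk $\omega$ stays more than $2r$ away from the started walks $\xi^j$,
$j<m$, during that interval, so $\tau>t$ and $\xi^m=\omega$ there. Hence $V=B$
up to the first meeting of $B$ with some $W^j$. Next, by \eqref{max} and Fatou's
lemma, the probability that $|V-W^j|$ is below $\eta$ at some time when both
have started, and above $\epsilon$ later, is at most $\eta/\epsilon$. Letting
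$\eta\to0$ and then $\epsilon\to0$ shows that $V$ and $W^j$ stay together once
they meet. These two properties are the recursive definition of $W^m$.
\end{proof}

\subsection{Merging with walks started on a grid}\label{merge}

\begin{lemma}\label{two}
Let $g\ge r$ and $t\ge r^2$. Two walks started at the same time from fixed
points at distance $g$ are still distinct $t$ time units later with probability
at most $3g/\sqrt t$.
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that the walks start at time $0$ and that $g<\sqrt t$. Let $D$ be
their gap. A point of $S$ that moves both walks merges them. A point that moves
only one changes $D$ by at most $r$ and leaves the walks more than $r$ apart.
So $D\ge r$ until $D$ vanishes. While $D\ge r$, a point at distance
$z\in(0,r]$ to the left of the left walk, or to the right of the right walk,
increases $D$ by $z$. The predictable quadratic variation of the martingale $D$
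therefore grows at rate at least $2\la\int_0^rz^2\,dz=1$ as long as $D>0$.

Let $T$ be the exit time of $D$ from $(0,\sqrt t)$. Then
$0\le D(T\wedge t)\le\sqrt t+r\le2\sqrt t$, and optional stopping gives
\[
\E[T\wedge t]\le\E[D(T\wedge t)^2]\le2\sqrt t\;\E[D(T\wedge t)]=2g\sqrt t .
\]
By Markov's inequality and \eqref{max},
\[
\P(D(t)>0)\le\P(T>t)+\P(\sup D\ge\sqrt t)
\le\frac{2g}{\sqrt t}+\frac g{\sqrt t}.\qedhere
\]
\end{proof}

For $s\in\R$ and $h,L>0$, let $K(s,h,L)$ be the least integer $k\ge1$ with the
following property: for every $p\in S$ with $p_2\le s$ and $|\xi^p(s)|\le L$,
\begin{equation}\label{capture}
\xi^p=\xi^y\ \text{ on }[s+2h,\infty),\qquad\text{where }\
y=\Big(\frac{\lfloor k\,\xi^p(s+h)\rfloor}{k},\;s+h\Big).
\end{equation}
Set $K(s,h,L)=\infty$ if there is no such $k$. The bound in the next lemma does
not depend on $r$.

\begin{lemma}\label{grid}
If $k\ge1$ is an integer and $r\le\min(1/k,\sqrt h)$, then
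\[
\P\big(K(s,h,L)>k\big)\le\Big(1+\frac{6L}{\sqrt h}\Big)\frac3{k\sqrt h}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $a_1<\cdots<a_J$ be the positions at time $s$ of the walks $\xi^p$ in
question. They are $\F_s$-measurable, lie in $[-L,L]$, and are more than $r$
apart by (c). Let $N$ be the number of distinct positions of these walks at time
$s+h$. By (a), $N$ is at most one plus the number of neighboring pairs that have
not merged. The points of $S$ after time $s$ are independent of $\F_s$, so
Lemma~\ref{two} gives
\[
\E[N\mid\F_s]\le1+\sum_{i<J}\frac{3(a_{i+1}-a_i)}{\sqrt h}
\le1+\frac{6L}{\sqrt h}.
\]

Now condition on $\F_{s+h}$. Each of the $N$ positions lies in a cell
$[j/k,(j+1)/k)$, $j\in\Z$. By Lemma~\ref{two} again, the walks started at time
$s+h$ from the two ends of such a cell are distinct at time $s+2h$ with
conditional probability at most $3/(k\sqrt h)$. If they have merged for every
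occupied cell, then \eqref{capture} holds by (a). Hence
$\P(K(s,h,L)>k)\le3\,\E[N]/(k\sqrt h)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}

It is enough to show that every sequence $r_n\to0$ has a subsequence along which
the convergence holds. We mark objects with parameter $r_n$ by a subscript $n$.

Consider the paths $\theta_n^y$, $y\in\Q^2$, together with the countably many
variables $K_n(s,h,L)$ with $s,h,L$ rational. The latter take values in the
compact space $\N\cup\{\infty\}$. By Lemma~\ref{fd}, the whole family converges
in distribution along a subsequence. By Lemma~\ref{grid}, the limit of each
$K_n(s,h,L)$ is almost surely finite. We use Skorohod's representation to make
the convergence almost sure. The Poisson processes and their walks remain
defined on the new probability space, because $S_n$ is the set of starting
points of the paths $\theta_n^y$. Almost surely, then:

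\begin{itemize}
\item[(i)] for each $y\in\Q^2$ we have $\theta^y_n\to W^y$, and so
$\xi_n^y\to W^y$ locally uniformly;
\item[(ii)] for rational $s,h,L$, the sequence $K_n(s,h,L)$ is eventually
constant and finite;
\item[(iii)] the closure $\W$ of $\{W^y:y\in\Q^2\}$ is compact;
\item[(iv)] for rational $u<t$, we have $W^{(j,u)}(t)\to\pm\infty$ as
$j\to\pm\infty$ in $\Z$.
\end{itemize}
Here (iii) is Theorem~A, and (iv) follows from Chebyshev's inequality and the
Borel--Cantelli lemma. We fix such a realization and show that the Hausdorff
distance between $X_n$ and $\W$ tends to $0$. This distance is unchanged when
$X_n$ is replaced by its closure.

By (iii), for every $\epsilon>0$ finitely many of the $W^y$ form an
$\epsilon$-net of $\W$. So (i) gives $\sup_{w\in\W}d(w,X_n)\to0$. To obtain
$\sup_{\pi\in X_n}d(\pi,\W)\to0$, take any paths $\pi_n\in X_n$, with $n$
running along any subsequence. We must show that $(\pi_n)$ has a limit point in
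$\W$. Let $\sigma_n$ be the starting time of $\pi_n$, and let $\zeta_n$ be the
walk from its starting point. By (d), $|\pi_n-\zeta_n|\le r_n$.

\medskip\noindent
\emph{Step 1: $(\pi_n)$ has a limit point in $\Pi$.}
Suppose that equicontinuity fails at some $t\in\R$. Then along a subsequence
there are times $t_n\to t$ and $t_n'\to t$ such that
\[
\pi_n(t_n)\to a,\qquad\pi_n(t_n')\to b,\qquad-\infty\le a<b\le\infty .
\]
Since $\pi_n$ is constant before $\sigma_n$, we may take $t_n,t_n'\ge\sigma_n$.
Fix a rational $y_1\in(a,b)$. The compact set $\W$ is equicontinuous at $t$, so
a rational $y_2<t$ close enough to $t$ gives $a<W^y(t)<b$. By (i), for large
$n$,
\[
\zeta_n(t_n)<\xi_n^y(t_n)\qquad\text{and}\qquad\zeta_n(t_n')>\xi_n^y(t_n').
\]
Both walks have started by these times, so this contradicts (a).

\medskip\noindent
\emph{Step 2: every limit point belongs to $\W$.}
Passing to a subsequence, let $\pi_n\to\pi$, and write $\sigma=\sigma_\pi$. If
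$\sigma=\infty$, then $\pi$ is a constant $c\in[-\infty,\infty]$. By \eqref{d},
$W^y\to\pi$ as $y_1\to c$ and $y_2\to\infty$, so $\pi\in\W$.

Let now $\sigma<\infty$. We claim that for all rational $s>\sigma$ and $h>0$,
\begin{equation}\label{claim}
\text{some $w\in\W$ starts at time $s$ or $s+h$ and equals $\pi$ on
$[s+2h,\infty)$.}
\end{equation}

Suppose first that $\pi(s)$ and $\pi(s+h)$ are finite. Choose a rational
$L>|\pi(s)|$, and let $k$ be the eventual value of $K_n(s,h,L)$. For large $n$
we have $\sigma_n\le s$ and $|\zeta_n(s)|\le L$, so \eqref{capture} applies to
$\zeta_n$. Since $\zeta_n(s+h)$ is bounded, one grid point $y=(j/k,s+h)$ occurs
in \eqref{capture} for infinitely many $n$. By (i), $\pi=W^y$ on
$[s+2h,\infty)$.

Suppose instead that $\pi(u)=+\infty$ for some $u\in\{s,s+h\}$; the case of
$-\infty$ is symmetric. By (a) and (i), $\pi\ge W^{(j,u)}$ on $[u,\infty)$ for
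every $j\in\Z$. Let $w\in\W$ be a limit point of $W^{(j,u)}$ as $j\to\infty$. It
starts at time $u$. By (iv) and continuity, both $\pi$ and $w$ equal $+\infty$
on $[u,\infty)$. This proves \eqref{claim}.

Finally, let $s\downarrow\sigma$ and $h\downarrow0$ in \eqref{claim}. By (iii),
the corresponding paths $w$ have a limit point in $\W$. That path starts at
time $\sigma$ and equals $\pi$ on $(\sigma,\infty)$. By continuity it is $\pi$.
Hence $\pi\in\W$, and the theorem is proved. \qed

\end{document}
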